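\documentclass[11pt]{article}

\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{thm-restate}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\rnk}{\mathrm{rank}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\allowdisplaybreaks

\title{Optimal Monotone Contention Resolution\\ for Matroid Intersection}
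\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that a Poisson sample of a \emph{Density-Balanced Subset} in an arbitrary matroid can carry, in expectation, at least as much load as balls thrown into separate bins, even when the elements have different sizes. This comparison provides general matroids with a substitute for the degree of a vertex.

We apply it to \emph{contention resolution}. There, each element $v$ is active independently with probability $x_v$, for a fractional solution $x$, and we must keep a feasible set of active elements that contains each of them with good probability. For the intersection of two arbitrary matroids, we give a monotone scheme that keeps each active element with probability at least $\E[1/(1+\max(N_1,N_2))]>0.4762$, where $N_1,N_2$ are independent Poisson variables of mean $1$. This constant is optimal for monotone schemes. It was known to be attainable for bipartite matchings [Bruggmann and Zenklusen, 2022], while for general matroids the guarantee was $(1-1/e)^2<0.4$ [Chekuri, Vondr\'ak, and Zenklusen, 2014]. For $k$ matroids we give a monotone scheme with guarantee $(1-e^{-k})/k$, which is asymptotically optimal among all schemes. Up to an additive $\varepsilon$, both schemes run in polynomial time.
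\end{abstract}

\section{Introduction}

\paragraph*{Overview} A standard way to round a fractional solution $x$ is to pick each element $v$ independently with probability $x_v$, and then to discard elements until the set is feasible. A rule for discarding that treats every element fairly is called a \emph{contention resolution scheme}~\cite{CVZ14}. For one matroid, the best guarantee is $1-1/e$, and the worst case is a matroid of rank one. In this sense a general matroid is no worse than a single bin.

For two matroids, the counterpart of a bin is a bipartite graph. Bruggmann and Zenklusen~\cite{BZ22} found the best monotone scheme for bipartite matchings. Their rule reads the degrees of the two endpoints of an edge, so it has no direct meaning in a general matroid. Our main result is that two arbitrary matroids nevertheless admit the same guarantee (Theorem~\ref{thm:two}), which determines the optimal constant for monotone contention resolution in matroid intersection.

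We borrow a notion from Sellier~\cite{Sel23}. To extend a kernel for maximum coverage from uniform matroids to all matroids, he isolated the \emph{Density-Balanced Subsets}, from which a basis can be sampled with uniform marginals and negative correlation. We state our key inequality for the same subsets, and use it to extend an argument from partition matroids to all matroids. Its main ingredient is a class of functions, defined by Poisson sampling, whose expectation can only decrease while the basis is being sampled.

\paragraph*{Poisson Samples of Density-Balanced Subsets} We write $P(\M)$ for the convex hull of the independent sets of a matroid $\M$; the other notation is recalled in Section~\ref{sec:poisson}.

\begin{restatable}[\cite{Sel23}]{definition}{defdbs}\label{def:dbs}
Let $\M=(V,\I)$ be a matroid and $\rho$ a positive integer. A non-empty set $V'\subseteq V$ is a \emph{$\rho$-Density-Balanced Subset} ($\rho$-DBS) if $|U|\le\rho\cdot\rnk_{\M}(U)$ for all $U\subseteq V'$, with equality for $U=V'$.
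\end{restatable}

The simplest example consists of several classes of $\rho$ parallel elements, each class being one bin. To compare a general DBS with this example, we measure how much of a given load fits into the matroid.

\begin{restatable}{definition}{defrank}\label{def:rank}
The \emph{fractional rank} of a vector $c\in\R_+^V$ in $\M$ is
\[r_{\M}(c)=\max\Big\{\sum_{v\in V}y_v : y\in P(\M),\ y\le c\Big\}.\]
\end{restatable}

For a vector $z\ge0$, the notation $Z\sim\Poi(z)$ means that the coordinates $Z_v$ are independent Poisson variables of means $z_v$. We denote the coordinatewise product by $\circ$.

\begin{restatable}{proposition}{propbins}\label{prop:bins}
Let $V'$ be a $\rho$-DBS in $\M$, let $b>0$, and let $N\sim\Poi(b)$.
\begin{enumerate}[(i)]
\item If $c\in\R_+^{V'}$ and $Z\sim\Poi(\frac b\rho\one_{V'})$, then $\E[r_{\M}(c\circ Z)]\ge\frac1\rho\sum_{v\in V'}\E[\min(1,c_vN)]$.
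\item If $\theta\in[0,1]^{V'}$ and $Z\sim\Poi(\frac b\rho\theta)$, then $\E[\rnk_{\M}(\supp(Z))]\ge\frac1\rho\sum_{v\in V'}(1-e^{-b\theta_v})$.
\end{enumerate}
\end{restatable}

Both bounds are equalities for a collection of bins on each of which $c$ and $\theta$ are constant. It is important that $c$ and $\theta$ may vary from one element to another: this is what yields a guarantee for \emph{every} element, and not only on average.

\paragraph*{Contention Resolution for Matroid Intersection} For $x\in[0,1]^V$, let $R(x)$ be the random set containing each $v$ independently with probability $x_v$. Elements with $x_v=0$ play no role, and we always delete them.

\begin{definition}[\cite{CVZ14}]
Let $\mathcal F$ be a family of subsets of $V$ and let $x\in[0,1]^V$. A \emph{contention resolution scheme} (CRS) for $x$ and $\mathcal F$ assigns to each $R\subseteq V$ a random set $\pi(R)\subseteq R$ that belongs to $\mathcal F$. It is \emph{$\alpha$-balanced} if $\Prob[v\in\pi(R(x))]\ge\alpha x_v$ for all $v\in V$. It is \emph{monotone} if $\Prob[v\in\pi(R)]\ge\Prob[v\in\pi(R')]$ whenever $v\in R\subseteq R'$.
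\end{definition}

Monotonicity is the property that allows a scheme to be used with submodular objectives and to be combined with schemes for other constraints~\cite{CVZ14}. Set
\[\gamma(t)=\frac{1-e^{-t}}{t}\qquad\text{and}\qquad\beta(b)=\E\left[\frac1{1+\max(N_1,N_2)}\right],\]
where $N_1,N_2\sim\Poi(b)$ are independent. We have $\beta(1)=0.4762\ldots$

Chekuri, Vondr\'ak, and Zenklusen~\cite{CVZ14} proved that every $x\in bP(\M)$, for $b\le1$, has a monotone $\gamma(b)$-balanced CRS, and that the guarantees of monotone schemes multiply under intersection. For a point in the intersection of two matroid polytopes this gives $(1-1/e)^2\approx0.3996$. For $k$ matroids it gives about $2/(ek)$, after scaling the point down. Adamczyk and W{\l}odarczyk~\cite{AW18} obtained $1/(k+1)$ with a random-order scheme, by an analysis that does not rely on monotonicity; concentration bounds for that scheme were recently proved in~\cite{AAMPZ26}. To our knowledge these are the best published constants for general matroids, and they are the ones used, for instance, in~\cite{DKP23}.

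More is known for matchings. The monotone scheme of~\cite{BZ22} for bipartite graphs is $\beta(b)$-balanced, and this is optimal. Without monotonicity, Nuti and Vondr\'ak~\cite{NV23} reach $0.509$ in bipartite graphs, and no scheme can exceed the Karp--Sipser constant, which is about $0.544$. The value $\gamma(k)$ has been obtained for matchings in general graphs ($k=2$)~\cite{GL17,BZ22} and in hypergraphs with edges of size at most $k$~\cite{BSSX20}. All of these schemes make use of the vertices. We prove that two matroids suffice to reach $\beta(b)$, whatever their structure.

\begin{restatable}{theorem}{thmtwo}\label{thm:two}
Let $\M_1=(V,\I_1)$ and $\M_2=(V,\I_2)$ be matroids and let $b>0$. Every $x\in[0,1]^V$ that lies in $bP(\M_1)\cap bP(\M_2)$ has a monotone $\beta(b)$-balanced CRS for $\I_1\cap\I_2$. For no value of $b$ can $\beta(b)$ be replaced by a larger constant.
\end{restatable}

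Here is the idea of the proof. The scheme of~\cite{BZ22} gives an edge whose endpoints have degrees $d_1,d_2$ in the sample the fractional value
\[\frac1{\max(d_1,d_2)}=\sum_{j\ge1}\frac{\one[d_1\le j]\cdot\one[d_2\le j]}{j(j+1)}.\]
We replace the indicator $\one[d_i\le j]$ by a \emph{share} in $[0,1]$, computed in $\M_i$ alone. The shares keep the three properties of the indicators that matter: their weighted sum lies in $P(\M_i)$, they decrease when the sample grows, and their expectation is at least what it would be in a bin. The last property comes from Proposition~\ref{prop:bins}(i). Using part~(ii) instead, we can handle any number of matroids.

\begin{restatable}{theorem}{thmmany}\label{thm:many}
Let $\M_i=(V,\I_i)$, $1\le i\le k$, be matroids and let $b>0$. Every $x\in[0,1]^V$ that lies in $\bigcap_i bP(\M_i)$ has a monotone $\gamma(kb)$-balanced CRS for $\bigcap_i\I_i$. If $k-1$ is a prime power, no constant larger than $\gamma((k-1)b)$ is possible, even without monotonicity.
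\end{restatable}

For $b=1$ the guarantee is $(1-e^{-k})/k$, which exceeds $1/(k+1)$ for every $k$. For three matroids, for example, it is $0.316$, where the previous bound was $0.253$. Since there is a prime between $(1-o(1))k$ and $k-1$, the optimal constant for $b=1$ is $(1+o(1))/k$, with or without monotonicity.

\begin{remark}
Given independence oracles, the schemes of Theorems~\ref{thm:two} and~\ref{thm:many} can be implemented in time polynomial in $|V|$, $k$ and $1/\varepsilon$, at the cost of an additive $\varepsilon$ in the balance. They remain monotone. The details are in Appendix~\ref{sec:poly}.
\end{remark}

If $g$ is non-negative, non-decreasing and submodular, then every monotone $\alpha$-balanced CRS satisfies $\E[g(\pi(R(x)))]\ge\alpha\cdot\E[g(R(x))]$~\cite{CVZ14}. We therefore obtain the following bound, which for linear $g$ is a bound on the \emph{correlation gap} of matroid intersection.

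\begin{corollary}
Let $x\in\bigcap_{i=1}^kP(\M_i)$ and let $g$ be non-negative, non-decreasing and submodular. The expected value of the best common independent subset of $R(x)$ is at least $\frac{1-e^{-k}}k\cdot\E[g(R(x))]$. For $k=2$ it is at least $0.4762\cdot\E[g(R(x))]$.
\end{corollary}

We do not determine the best constant for two matroids when monotonicity is dropped. It lies between $\beta(1)$ and the Karp--Sipser constant, and to our knowledge it is not known even for bipartite graphs.

The proof of Theorem~\ref{thm:two} also applies to the matroid $\rho\M$, whose independent sets are the unions of $\rho$ independent sets of $\M$.

\begin{restatable}{corollary}{corunion}\label{cor:union}
Let $k\in\{1,2\}$, let $\rho$ be a positive integer, and let $b>0$. Every $x\in[0,1]^V$ that lies in $\bigcap_{i=1}^kbP(\rho\M_i)$ has a monotone CRS for the common independent sets of the matroids $\rho\M_i$ with balance
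\[\E\left[\min\left(1,\frac{\rho}{1+\max_{i\le k}N_i}\right)\right],\]
where the $N_i\sim\Poi(\rho b)$ are independent. This constant is optimal for monotone schemes.
\end{restatable}

For $k=b=1$ the constant is $1-\rho^\rho e^{-\rho}/\rho!$. This value was known for uniform matroids~\cite{Yan11}. For general unions, an online scheme with balance $1-O(\sqrt{\log\rho/\rho})$ is given in~\cite{AGP25}.

\section{Poisson Samples of Density-Balanced Subsets}\label{sec:poisson}

We first fix notation; see~\cite{Sch03} for background on matroids. For a matroid $\M=(V,\I)$, the \emph{rank} $\rnk_{\M}(S)$ is the size of a largest independent subset of $S$. Such a subset is called a \emph{basis} of $S$. We write $y(S)=\sum_{v\in S}y_v$, we denote by $\one_S$ the indicator vector of $S$, and we abbreviate $\one_{\{v\}}$ to $\one_v$. Vectors defined on a subset of $V$ are extended by zeros. We use the following results of Edmonds.

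\begin{theorem}[\cite{Edm70}, see also~\cite{Sch03}]\label{thm:edmonds}
Let $\M,\M_1,\M_2$ be matroids on $V$.
\begin{enumerate}[(i)]
\item $P(\M)=\{y\in\R_+^V:y(S)\le\rnk_{\M}(S)\text{ for all }S\subseteq V\}$, and $P(\rho\M)=\rho P(\M)\cap[0,1]^V$.
\item $P(\M_1)\cap P(\M_2)$ is the convex hull of the common independent sets.
\item For $c\in\R_+^V$, $\max\{y(V):y\in P(\M),\,y\le c\}=\min_{S\subseteq V}(\rnk_{\M}(S)+c(V\setminus S))$.
\item Let $G$ be a non-decreasing submodular function on a finite set $\T$, with $G(\emptyset)=0$. For an order $\sigma$ of $\T$, define the \emph{greedy vector} $g^\sigma_\tau=G(S_\tau\cup\{\tau\})-G(S_\tau)$, where $S_\tau$ is the set of predecessors of $\tau$. Then $g^\sigma(S)\le G(S)$ for all $S$. Conversely, every $t\in\R_+^{\T}$ with $t(S)\le G(S)$ for all $S$ is dominated by a convex combination of greedy vectors.
\end{enumerate}
\end{theorem}

Recall the definition of the fractional rank.

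\defrank*

By Theorem~\ref{thm:edmonds}(iii), $r_{\M}$ is a minimum of finitely many non-decreasing affine functions, so it is non-decreasing and concave. From the definition, $r_{\M}(c)\le\rnk_{\M}(\supp(c))$, with equality if $c$ is integral. If the support of $c$ is independent, then $r_{\M}(c)=\sum_v\min(1,c_v)$.

The next proposition is a weighted form of the fact, used in~\cite{Sel23}, that there is a unique largest densest subset.

\begin{proposition}\label{prop:saturated}
For $c\in\R_+^V$, the function $\varphi_c(S)=\rnk_{\M}(S)-c(S)$ has a minimizer $D(c)$ that contains all the others. We call $D(c)$ the \emph{saturated set} of $c$. Moreover:
\begin{enumerate}[(i)]
\item if $c\le c'$, then $D(c)\subseteq D(c')$;
\item for all $v\in V$ and $d\ge0$,
\[r_{\M}(c+d\one_v)-r_{\M}(c)=d\int_0^1\one[v\notin D(c+sd\one_v)]\,ds.\]
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\varphi_c$ is submodular, its minimizers are closed under union, so $D(c)$ exists. For~(i), let $S=D(c)$ and $S'=D(c')$. Using $c\le c'$, then submodularity, then the minimality of $S$, we get
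\[\varphi_{c'}(S\cup S')-\varphi_{c'}(S')\le\varphi_c(S\cup S')-\varphi_c(S')\le\varphi_c(S)-\varphi_c(S\cap S')\le0.\]
Hence $S\cup S'$ minimizes $\varphi_{c'}$, and $S\subseteq S'$.

For~(ii), the sets attaining the minimum in Theorem~\ref{thm:edmonds}(iii) are the minimizers of $\varphi_c$. The right derivative of $r_{\M}$ at $c$ in the direction $\one_v$ is thus $0$ if one of them contains $v$, and $1$ otherwise. That is, it equals $\one[v\notin D(c)]$. As $r_{\M}$ is piecewise linear, we conclude by integrating.
\end{proof}

We now turn to sampling.

\defdbs*

By the matroid partition theorem~\cite{Edm65}, a non-empty set $V'$ is a $\rho$-DBS if and only if it is the disjoint union of $\rho$ bases of $V'$. In~\cite{Sel23}, a random basis is drawn from a DBS with the rounding of Chekuri, Vondr\'ak, and Zenklusen~\cite{CVZ10}. We need a property of this procedure that is stronger than the negative correlation used there.

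\begin{definition}
A function $F:\R_+^{V'}\to\R$ is \emph{exchange-concave} if it is concave on every segment of $\R_+^{V'}$ that is parallel to some $\one_u-\one_v$, with $u,v\in V'$.
\end{definition}

Such functions were used by Harvey and Olver~\cite{HO14} to prove concentration bounds. The following proposition is the analysis of~\cite{CVZ10,HO14} in the case of a DBS; we include its proof.

\begin{proposition}\label{prop:sampling}
If $V'$ is a $\rho$-DBS, there is a random basis $B$ of $V'$ such that:
\begin{enumerate}[(i)]
\item $\Prob[v\in B]=1/\rho$ for all $v\in V'$;
\item $\E[F(\one_B)]\le F(\frac1\rho\one_{V'})$ for every exchange-concave function $F$.
\end{enumerate}
\end{proposition}

\begin{proof}
Partition $V'$ into bases $B_1,\dots,B_\rho$, and set $B=B_1$. For $i=1,\dots,\rho-1$, we merge $B$ with $B'=B_{i+1}$ while keeping track of the vector
\[z=\frac i\rho\one_B+\frac1\rho\one_{B'}+\frac1\rho\sum_{l>i+1}\one_{B_l}.\]
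As long as $B\ne B'$, the symmetric exchange property~\cite{Bru69} provides $u\in B\setminus B'$ and $v\in B'\setminus B$ such that $B-u+v$ and $B'-v+u$ are both bases. With probability $i/(i+1)$ we replace $B'$ by $B'-v+u$, which adds $\frac1\rho(\one_u-\one_v)$ to $z$. Otherwise we replace $B$ by $B-u+v$, which subtracts $\frac i\rho(\one_u-\one_v)$ from $z$. Either way $|B\setminus B'|$ decreases. When $B=B'$, passing to the next value of $i$ leaves $z$ unchanged.

Each step moves $z$ along a direction $\one_u-\one_v$ and has mean zero. So it preserves $\E[z]$ and, by Jensen's inequality, it does not increase $\E[F(z)]$. The vector $z$ starts at $\frac1\rho\one_{V'}$ and ends at $\one_B$.
\end{proof}

We apply this to two functions. The exchange-concavity of the second one also follows from the work of Dughmi, Roughgarden, and Yan~\cite{DRY11} on Poisson rounding.

\begin{proposition}\label{prop:concave}
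Let $b>0$, $c\in\R_+^{V'}$ and $\theta\in[0,1]^{V'}$. The following functions of $z\in\R_+^{V'}$ are exchange-concave:
\begin{align*}
F_1(z)&=\E[r_{\M}(c\circ Z)]&&\text{with }Z\sim\Poi(bz),\\
F_2(z)&=\E[\rnk_{\M}(\supp(Z))]&&\text{with }Z\sim\Poi(b\,\theta\circ z).
\end{align*}
\end{proposition}

\begin{proof}
For a bounded function $h$ on $\mathbb N^{V'}$, let $\Delta_uh(Z)=h(Z+\one_u)-h(Z)$. The expectation of $h(Z)$ for $Z\sim\Poi(\lambda)$ is a smooth function of $\lambda$, and differentiating its power series shows that its partial derivative in $\lambda_u$ is $\E[\Delta_uh(Z)]$. Fix $u\ne v$.

For $F_1$, take $h(Z)=r_{\M}(c\circ Z)$. The second derivative of $F_1$ along $\one_u-\one_v$ is
\[b^2\,\E[(\Delta_u-\Delta_v)^2h(Z)]=b^2\,\E\big[h(Z+2\cdot\one_u)+h(Z+2\cdot\one_v)-2h(Z+\one_u+\one_v)\big].\]
The point $Z+\one_u+\one_v$ is the midpoint of the other two, and $h$ is the restriction of a concave function. So this quantity is at most $0$.

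For $F_2$, take $h(Z)=\rnk_{\M}(\supp(Z))$, and let $m=-\Delta_u\Delta_vh(Z)$. Submodularity gives $m\ge0$, and monotonicity gives $m\le\min(\Delta_uh(Z),\Delta_vh(Z))$. A second copy of an element does not change the support, so $\Delta_u^2h=-\Delta_uh$ and $\Delta_v^2h=-\Delta_vh$. The second derivative of $F_2$ along $\one_u-\one_v$ is therefore
\[b^2\,\E\big[-\theta_u^2\Delta_uh(Z)-\theta_v^2\Delta_vh(Z)+2\theta_u\theta_vm\big]\le-b^2(\theta_u-\theta_v)^2\,\E[m]\le0.\qedhere\]
\end{proof}

The comparison with bins follows.

\propbins*

\begin{proof}
The left-hand sides are $F_1(\frac1\rho\one_{V'})$ and $F_2(\frac1\rho\one_{V'})$. By Propositions~\ref{prop:sampling} and~\ref{prop:concave}, they are at least $\E[F_1(\one_B)]$ and $\E[F_2(\one_B)]$. For any independent set $B$ we have
\[F_1(\one_B)=\sum_{v\in B}\E[\min(1,c_vN)]\qquad\text{and}\qquad F_2(\one_B)=\sum_{v\in B}(1-e^{-b\theta_v}).\]
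It remains to use $\Prob[v\in B]=1/\rho$.
\end{proof}

Every rational point of a matroid polytope can be read off a DBS, so the comparison extends to all of $bP(\M)$.

\begin{proposition}\label{prop:general}
Let $b>0$, $x\in bP(\M)$ and $N\sim\Poi(b)$.
\begin{enumerate}[(i)]
\item If $c\in\R_+^V$ and $Z\sim\Poi(x)$, then $\E[r_{\M}(c\circ Z)]\ge\sum_vx_v\,\E\big[\min\big(c_v,\frac1{N+1}\big)\big]$.
\item If $\theta\in[0,1]^V$ and $Z\sim\Poi(\theta\circ x)$, then $\E[r_{\M}(Z)]\ge\sum_vx_v\int_0^{\theta_v}e^{-bt}\,dt$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both sides are continuous in $x$, so we may assume that $x/b$ is rational and non-zero. Then $x/b=\frac1\rho\sum_{i=1}^\rho\one_{I_i}$ for some $\rho$ and some independent sets $I_i$. Extend each $I_i$ to a basis $B_i$ of $V$. Let $\M'$ be the matroid on $V'=\{(v,i):v\in B_i\}$ in which the rank of a set is the rank in $\M$ of its projection on the first coordinate. The set $V'$ is a disjoint union of $\rho$ bases of $\M'$, so it is a $\rho$-DBS.

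A non-negative vector on $V'$ lies in $P(\M')$ if and only if its projection, obtained by summing over $i$, lies in $P(\M)$. So the fractional rank of a vector in $\M'$ equals that of its projection in $\M$.

Give $(v,i)$ the parameters $c_v$ and $\theta_v$ if $v\in I_i$, and the parameters $0$ otherwise. An element $v$ belongs to $\rho x_v/b$ of the sets $I_i$, and a sum of independent Poisson variables is Poisson. Hence Proposition~\ref{prop:bins}, applied to $\M'$, bounds the two left-hand sides from below by
\[\sum_v\frac{x_v}b\,\E[\min(1,c_vN)]\qquad\text{and}\qquad\sum_v\frac{x_v}b(1-e^{-b\theta_v}).\]
The second sum is the bound in~(ii). The first is the bound in~(i), by the identity $\E[N\psi(N)]=b\,\E[\psi(N+1)]$ applied to $\psi(n)=\min(c_v,1/n)$.
\end{proof}

\section{Contention Resolution for Matroid Intersection}\label{sec:crs}

We first describe a rule that distributes the capacity of one matroid among random requests. We then show how to multiply the rules of several matroids, and finally choose the requests so as to obtain our theorems.

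A \emph{request system} on $V$ consists of a finite set $A$ of \emph{sources}, with means $\lambda_a>0$, and a finite set $\T$ of \emph{requests}. Each request $\tau$ has an element $v(\tau)\in V$, a source $a(\tau)\in A$ and a width $\delta_\tau>0$. Given $Z\in\mathbb N^A$, the \emph{demand} of $\tau$ is $C_\tau=\delta_\tau Z_{a(\tau)}$. The demand of a set $S\subseteq\T$ is the vector
\[c^S=\sum_{\tau\in S}C_\tau\one_{v(\tau)}\in\R_+^V.\]
In all expectations, $Z\sim\Poi(\lambda)$.

Algorithm~\ref{algo:shares} serves the requests in a given order. It raises the demand of each one gradually and grants it until its element becomes saturated. This is a continuous analogue of the kernel construction of~\cite{Sel23}, which accepts elements until they are spanned by a subset that has reached the target density.

\begin{algorithm}
\caption{Computing the shares in a matroid $\M$, given $Z$ and an order $\sigma$ of $\T$}\label{algo:shares}
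\begin{algorithmic}[1]
\State $c\gets0$
\For{$\tau\in\T$, in the order $\sigma$}
  \State $p_\tau\gets\int_0^1\one[v(\tau)\notin D(c+sC_\tau\one_{v(\tau)})]\,ds$ \Comment the amount granted to $\tau$ is $C_\tau p_\tau$
  \State $c\gets c+C_\tau\one_{v(\tau)}$
\EndFor
\State\Return $(p_\tau)_{\tau\in\T}$
\end{algorithmic}
\end{algorithm}

\begin{claim}\label{claim:shares}
For every order $\sigma$, Algorithm~\ref{algo:shares} has the following properties.
\begin{enumerate}[(i)]
\item Each share $p_\tau(Z)\in[0,1]$ is non-increasing in every coordinate of $Z$.
\item For fixed $Z$, the function $S\mapsto r_{\M}(c^S)$ is non-decreasing and submodular, and $(C_\tau p_\tau)_\tau$ is its greedy vector for $\sigma$.
\item The vector $\sum_\tau C_\tau p_\tau\one_{v(\tau)}$ lies in $P(\M)$.
\end{enumerate}
\end{claim}

\begin{proof}
Increasing $Z$ increases the argument of $D$, so~(i) follows from Proposition~\ref{prop:saturated}(i). By Proposition~\ref{prop:saturated}(ii), for $\tau\notin S$ we have
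\[r_{\M}(c^{S\cup\{\tau\}})-r_{\M}(c^S)=C_\tau\int_0^1\one[v(\tau)\notin D(c^S+sC_\tau\one_{v(\tau)})]\,ds.\]
The right-hand side is non-negative and non-increasing in $S$, which proves~(ii). For~(iii), take $U\subseteq V$ and $S=\{\tau:v(\tau)\in U\}$. Theorem~\ref{thm:edmonds}(iv) gives $\sum_{\tau\in S}C_\tau p_\tau\le r_{\M}(c^S)\le\rnk_{\M}(U)$.
\end{proof}

We will draw $\sigma$ at random, independently of $Z$. The \emph{expected share} of $\tau$ is then defined as $\bar p_\tau=\E[p_\tau(Z+\one_{a(\tau)})]$. For every bounded function $\psi$ and every source $a$,
\begin{equation}\label{eq:palm}
\E[Z_a\psi(Z)]=\lambda_a\,\E[\psi(Z+\one_a)].
\end{equation}
In particular, the expected amount granted to $\tau$ is $\delta_\tau\lambda_{a(\tau)}\bar p_\tau$.

The next lemma characterizes the expected shares that random orders can guarantee. Mixtures of greedy rules are used in the same way for single matroids in~\cite{CVZ14,Dug20}.

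\begin{lemma}\label{lem:order}
Suppose that $q\in[0,1]^{\T}$ satisfies
\begin{equation}\label{eq:condition}
\sum_{\tau\in S}\delta_\tau\lambda_{a(\tau)}q_\tau\le\E[r_{\M}(c^S)]\qquad\text{for all }S\subseteq\T.
\end{equation}
Then there is a random order for which $\bar p_\tau\ge q_\tau$ for all $\tau$.
\end{lemma}

\begin{proof}
By Claim~\ref{claim:shares}(ii), the function $G(S)=\E[r_{\M}(c^S)]$ is non-decreasing and submodular, and its greedy vector for a fixed order is the vector of expected granted amounts. By Theorem~\ref{thm:edmonds}(iv), some convex combination of these vectors dominates $(\delta_\tau\lambda_{a(\tau)}q_\tau)_\tau$. Draw the order according to its coefficients.
\end{proof}

We combine several matroids by multiplying the shares \emph{request by request}.

\begin{lemma}\label{lem:product}
Run Algorithm~\ref{algo:shares} in $\M_1,\dots,\M_k$, with the same $Z$ and independent random orders. Let $p^i_\tau$ be the shares in $\M_i$. Then for every request $\tau$,
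\[\E\Big[C_\tau\prod_{i=1}^kp^i_\tau\Big]\ge\delta_\tau\lambda_{a(\tau)}\prod_{i=1}^k\bar p^{\,i}_\tau.\]
\end{lemma}

\begin{proof}
Let $\psi_i(Z)$ be the average of $p^i_\tau(Z+\one_{a(\tau)})$ over the $i$th order. By~\eqref{eq:palm} and the independence of the orders, the left-hand side equals $\delta_\tau\lambda_{a(\tau)}\E[\prod_i\psi_i(Z)]$. By Claim~\ref{claim:shares}(i), the $\psi_i$ are non-negative, non-increasing functions of the independent variables $Z_a$. Harris's inequality~\cite{Har60} states that such functions satisfy $\E[\prod_i\psi_i]\ge\prod_i\E[\psi_i]$, and $\E[\psi_i]=\bar p^{\,i}_\tau$.
\end{proof}

The input of a CRS is a set $R$, so we must turn it into a Poisson vector. We do this as in~\cite{BZ22}. For $v\notin R$, set $Z_v=0$. Independently for each $v\in R$, draw $Z_v$ according to
\begin{equation}\label{eq:poissonize}
\Prob[Z_v=n]=\frac{e^{-x_v}x_v^{n-1}}{n!}\quad(n\ge1),\qquad\Prob[Z_v=0]=1-\gamma(x_v).
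\end{equation}
For each fixed $R$ we have $\E[Z]=\one_R$, and if $R=R(x)$ then $Z\sim\Poi(x)$. If $R\subseteq R'$, we can couple the two vectors so that $Z\le Z'$, with equality on $R$.

We now treat two matroids. Fix a positive integer $J$. The sources are the elements of $V$, with $\lambda=x$. The requests are the pairs $(v,j)\in V\times\{1,\dots,J\}$. The request $(v,j)$ has element $v$, source $v$, width $\delta_j$ and target $q_j$, where
\[\delta_j=\frac1j-\frac1{j+1},\qquad q_j=\Prob[N<j],\qquad N\sim\Poi(b).\]

\begin{claim}\label{claim:slices}
If $x\in bP(\M)$, these targets satisfy~\eqref{eq:condition}.
\end{claim}

\begin{proof}
Given $S$, let $S_v=\{j:(v,j)\in S\}$ and $c_v=\sum_{j\in S_v}\delta_j$, so that $c^S=c\circ Z$. Since $\sum_{j>N}\delta_j=1/(N+1)$, we have
\[\sum_{j\in S_v}\delta_jq_j=\E\Big[\sum_{j\in S_v,\ j>N}\delta_j\Big]\le\E\Big[\min\Big(c_v,\frac1{N+1}\Big)\Big].\]
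Multiply by $x_v$, sum over $v$, and apply Proposition~\ref{prop:general}(i).
\end{proof}

Lemma~\ref{lem:order} thus provides a random order for each of $\M_1$ and $\M_2$. The resulting scheme is Algorithm~\ref{algo:two}.

\begin{algorithm}
\caption{Contention resolution for two matroids, on input $R$}\label{algo:two}
\begin{algorithmic}[1]
\State draw $Z$ from $R$ according to~\eqref{eq:poissonize}
\For{$i=1,2$}
  \State draw the order for $\M_i$ and compute the shares $p^i$ with Algorithm~\ref{algo:shares}
\EndFor
\State $y_v\gets Z_v\sum_{j=1}^J\delta_j\,p^1_{(v,j)}\,p^2_{(v,j)}$ for all $v\in V$
\State\Return a random common independent set with marginals $y$ \label{line:round}
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:two}
If $x\in[0,1]^V$ lies in $bP(\M_1)\cap bP(\M_2)$, then Algorithm~\ref{algo:two} is a monotone CRS with balance at least $\beta(b)-1/J$.
\end{lemma}

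\begin{proof}
Shares are at most $1$, so $y$ is dominated by the vector of Claim~\ref{claim:shares}(iii) for each of the two matroids. Hence $y\in P(\M_1)\cap P(\M_2)$, and Line~\ref{line:round} is possible by Theorem~\ref{thm:edmonds}(ii). The output lies in $\supp(y)\subseteq R$.

Let $v\in R\subseteq R'$. Use the same orders for both inputs, and couple $Z\le Z'$ with $Z_v=Z'_v$. By Claim~\ref{claim:shares}(i), $y_v$ is at least as large for $R$ as for $R'$. So the scheme is monotone.

Finally, for $R=R(x)$, Lemma~\ref{lem:product} gives $\E[y_v]\ge x_v\sum_{j\le J}\delta_jq_j^2$. We have
\[\sum_{j\ge1}\delta_jq_j^2=\sum_{j\ge1}\delta_j\,\Prob[\max(N_1,N_2)<j]=\beta(b),\]
and the terms with $j>J$ add up to less than $1/J$.
\end{proof}

For three or more matroids, a fractional common independent set cannot be rounded without loss. We therefore change the requests so that the granted amounts are integral. They imitate the random arrival times used for matchings in~\cite{GL17,BSSX20,BZ22}.

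\begin{lemma}\label{lem:many}
If $x\in[0,1]^V$ lies in $\bigcap_{i=1}^kbP(\M_i)$, then for every positive integer $T$ there is a monotone CRS for $\bigcap_i\I_i$ with balance at least $\gamma(kb)-1/T$.
\end{lemma}

\begin{proof}
The requests are the pairs $(v,s)\in V\times\{1,\dots,T\}$. The request $(v,s)$ has element $v$, width $1$, and its own source, of mean $x_v/T$. Its target is $q_s=e^{-bs/T}$. To generate the demands from $R$, draw $Z_v$ by~\eqref{eq:poissonize} and assign each of its $Z_v$ units to a uniformly random index $s$. When $R=R(x)$, the demands are independent Poisson variables with the required means.

We check~\eqref{eq:condition} for each $\M_i$. Given $S$, let $S_v=\{s:(v,s)\in S\}$ and $\theta_v=|S_v|/T$. Then $c^S\sim\Poi(\theta\circ x)$. Since $e^{-bt}$ is decreasing,
\[\frac1T\sum_{s\in S_v}q_s\le\frac1T\sum_{s=1}^{|S_v|}e^{-bs/T}\le\int_0^{\theta_v}e^{-bt}\,dt.\]
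So~\eqref{eq:condition} follows from Proposition~\ref{prop:general}(ii), and Lemma~\ref{lem:order} provides a random order for each matroid.

Run Algorithm~\ref{algo:shares} in every matroid. The demands are integers, so each granted amount $C_\tau p^i_\tau$ is the increase in rank caused by a single element, and equals $0$ or $1$. We output $v$ if some request $(v,s)$ is granted $1$ in all $k$ matroids. The output lies in $R$. By Claim~\ref{claim:shares}(iii), its indicator vector is dominated by a point of $P(\M_i)$ for each $i$, so it is a common independent set.

The same claim shows that at most one request of $v$ is granted $1$ in $\M_1$. So the indicator that $v$ is in the output equals
\[\sum_{\tau:\,v(\tau)=v}C_\tau^{\,k}\prod_{i=1}^kp^i_\tau.\]
This expression is non-increasing in the demands of the other elements, which gives monotonicity by the same coupling as in Lemma~\ref{lem:two}. As $C_\tau^{\,k}\ge C_\tau$, Lemma~\ref{lem:product} shows that for $R=R(x)$ its expectation is at least
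\[\frac{x_v}T\sum_{s=1}^Te^{-kbs/T}\ge x_v\Big(\int_0^1e^{-kbt}\,dt-\frac1T\Big)=x_v\Big(\gamma(kb)-\frac1T\Big).\qedhere\]
\end{proof}

We can now prove the results stated in the introduction. A CRS on a fixed ground set is described by the finitely many numbers $\Prob[\pi(R)=S]$, and the monotone schemes form a compact set of such descriptions. So the supremum of their balances is attained, and we may let $J$ and $T$ tend to infinity in Lemmas~\ref{lem:two} and~\ref{lem:many}.

\thmtwo*

\begin{proof}
Existence follows from Lemma~\ref{lem:two}. Optimality is due to~\cite{BZ22}, and we recall the argument. Consider the matchings of $K_{n,n}$, with the value $b/n$ on each edge. Averaging a monotone scheme over the permutations of each side preserves its monotonicity and its balance. After this averaging, if the input is a star with $d$ edges, each of them is kept with probability at most $1/d$. By monotonicity, an edge whose endpoints have degrees $d_1,d_2$ in $R$ is kept with probability at most $1/\max(d_1,d_2)$. Given that the edge is active, $d_1-1$ and $d_2-1$ are independent binomial variables that converge to $\Poi(b)$ as $n\to\infty$. So no balance larger than $\beta(b)$ is possible for all $n$.
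\end{proof}

\thmmany*

\begin{proof}
Existence follows from Lemma~\ref{lem:many}. For the upper bound we use the standard example from finite geometry. An affine plane of order $k-1$ has $(k-1)^2$ points and $k$ parallel classes of lines, with $k-1$ points on each line. Replace each point by $m$ copies, each of value $b/((k-1)m)$. For each parallel class, take the partition matroid that allows one element per line. Then $x\in bP(\M_i)$ for all $i$, and $x(V)=(k-1)b$.

Any two elements lie on a common line, so a common independent set has at most one element. An $\alpha$-balanced scheme must therefore satisfy $\alpha(k-1)b\le\Prob[R(x)\ne\emptyset]$. The right-hand side tends to $1-e^{-(k-1)b}$ as $m\to\infty$.
\end{proof}

\corunion*

\begin{proof}
We have $x\in\rho bP(\M_i)$. Use the requests of Claim~\ref{claim:slices} in the matroids $\M_i$, with $\rho b$ in place of $b$, and set
\[y_v=Z_v\sum_{j=\rho}^J\delta_j\prod_{i\le k}p^i_{(v,j)}.\]
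Then $y\in\bigcap_iP(\M_i)$ and $y_v\le Z_v/\rho$. For a fixed input $R$, let $\bar y=\rho\,\E[y]$. Since $\E[Z]=\one_R$, we have $\bar y\le\one_R$. By Theorem~\ref{thm:edmonds}(i), $\bar y\in\bigcap_iP(\rho\M_i)$, so for $k\le2$ we can output a common independent set of the matroids $\rho\M_i$ with marginals $\bar y$. Monotonicity follows as in Lemma~\ref{lem:two}. By Lemma~\ref{lem:product}, the balance is at least $\rho\sum_{j=\rho}^J\delta_jq_j^k$, which tends to the stated constant as $J\to\infty$.

For optimality, repeat the argument of Theorem~\ref{thm:two} with the value $\rho b/n$ on each edge. Each edge of a star with $d$ edges is now kept with probability at most $\min(1,\rho/d)$. For $k=1$, use only one of the two partition matroids.
\end{proof}

\appendix

\section{Polynomial-Time Implementation}\label{sec:poly}

\paragraph*{Computing the Orders} The one step above that is not directly algorithmic is Lemma~\ref{lem:order}, because it involves exact expectations. We replace them by empirical averages. Let $n=|V|$. We count an oracle call, the evaluation of an exponential, and the draw of one variable $Z_a$ as single steps.

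We use three tasks that can be done in polynomial time~\cite{GLS88}: minimizing a submodular function; finding the convex combination of Theorem~\ref{thm:edmonds}(iv), given an oracle for $G$; and writing a point of $P(\M_1)\cap P(\M_2)$ as a convex combination of common independent sets. The first one lets us evaluate $r_{\M}$, and hence the amounts granted by Algorithm~\ref{algo:shares}.

\begin{proposition}\label{prop:poly}
Let $\varepsilon\in(0,1)$ and $x\in[0,1]^V\cap bP(\M)$. Consider the request system of Claim~\ref{claim:slices} or of Lemma~\ref{lem:many}, with $J=T=\lceil1/\varepsilon\rceil$. In time polynomial in $n$ and $1/\varepsilon$, we can draw a random order for which $\bar p_\tau\ge q_\tau-3\varepsilon$ for all $\tau$.
\end{proposition}

\begin{proof}
Call an element $v$ \emph{light} if $x_v<\varepsilon/n$, and \emph{heavy} otherwise. We put the requests of the light elements first, in any fixed order. Let $\mathcal E$ be the event that $Z$ vanishes on the sources of all the light elements. It has probability at least $e^{-\varepsilon}\ge1-\varepsilon$.

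Let $\tau$ be a request of a light element $v$. On $\mathcal E$, the only light element with a positive demand under $Z+\one_{a(\tau)}$ is $v$, and its total demand is at most $1$. As $x_v>0$, the element $v$ is not a loop, so this demand is granted in full. Hence $\bar p_\tau\ge1-\varepsilon$.

Now let $\T'$ be the set of requests of the heavy elements. For $S\subseteq\T'$ let $G(S)=\E[r_{\M}(c^S)]$, and set
\[t_\tau=\delta_\tau\lambda_{a(\tau)}q_\tau,\qquad\eta=\frac\varepsilon3\min_{\tau\in\T'}\delta_\tau\lambda_{a(\tau)}.\]
Then $1/\eta$ is polynomial in $n$ and $1/\varepsilon$. Let $\hat G(S)$ be the average of $r_{\M}(c^S)$ over $m$ independent draws of the demands. By Claim~\ref{claim:shares}(ii), $\hat G$ is non-decreasing and submodular. Fractional ranks lie in $[0,n]$. By Hoeffding's inequality and a union bound over $S$, a value $m=O((n/\eta)^2(|\T'|+\log(1/\varepsilon)))$ ensures that $|\hat G(S)-G(S)|\le\eta$ for all $S$, with probability at least $1-\varepsilon$.

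Suppose that this happens, and let $t'_\tau=\max(0,t_\tau-\eta)$. For $S\subseteq\T'$, let $S'=\{\tau\in S:t_\tau>\eta\}$. If $S'$ is non-empty, then~\eqref{eq:condition} gives
\[t'(S)\le t(S')-\eta\le G(S')-\eta\le\hat G(S')\le\hat G(S).\]
Otherwise $t'(S)=0$. So we can compute a convex combination of greedy vectors of $\hat G$ that dominates $t'$, and we draw the order of $\T'$ from it. If no such combination exists, we use an arbitrary order.

For any order, the greedy vectors of $G$ and $\hat G$ differ by at most $2\eta$ in each coordinate. So in the system restricted to $\T'$, the expected amount granted to $\tau$ is at least $t_\tau-3\eta$, and its expected share is at least $q_\tau-\varepsilon$. On $\mathcal E$, which is independent of the heavy demands, the shares of $\T'$ are those of the restricted system. Accounting for $\mathcal E$ and for the success of the estimate, we obtain $\bar p_\tau\ge(1-\varepsilon)^2(q_\tau-\varepsilon)$. As $\bar p_\tau\ge0$, this implies $\bar p_\tau\ge q_\tau-3\varepsilon$.
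\end{proof}

\paragraph*{Running the Schemes} Apply Proposition~\ref{prop:poly} independently to each of the $k$ matroids. The orders do not depend on the input $R$, and the proofs of feasibility and monotonicity in Lemmas~\ref{lem:two} and~\ref{lem:many} hold for arbitrary orders. In Lemma~\ref{lem:product}, the product of the expected shares is at least $q_\tau^k-3k\varepsilon$. In both request systems, the numbers $\delta_\tau\lambda_{a(\tau)}$ sum to at most $x_v$ over the requests of $v$. The balances are therefore at least $\beta(b)-7\varepsilon$ for two matroids and $\gamma(kb)-(3k+1)\varepsilon$ for $k$ matroids. Rescaling $\varepsilon$ gives the running time announced in the introduction.

\end{document}
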